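\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\vf}{\varphi}
\newcommand{\bP}{\overline\Psi}
\newcommand{\bw}{\mathbf w}

\begin{document}

\title[Discrepancy skew products over arbitrary rotations]{Discrepancy Skew Products over an Arbitrary Irrational Rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the discrepancy skew product is boundedly rationally ergodic for every irrational rotation number, and compute its return sequence from a continued fraction. The best asymptotic constant in the defining inequality is $4$, and almost every rotation number attains it. The normalized visit counts have a limit law exactly when a Lindeberg condition holds.
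\end{abstract}
\maketitle

\section*{\S1 Introduction}

\subsection*{Discrepancy skew products}
Put $\T=\R/\Z$ and $\vf=1_{[0,1/2)}-1_{[1/2,1)}$. For irrational $\alpha$, the map
$$T_\alpha(x,\nu)=(x+\alpha,\ \nu+\vf(x))$$
of $\T\times\Z$ preserves $m=\mathrm{Leb}\times\#$. It is conservative and ergodic \cite{CK}. With $\vf_j(x)=\sum_{i=0}^{j-1}\vf(x+i\alpha)$, its returns to $\T\times\{0\}$ are counted by
$$\Psi_n(x)=\#\{0\le j<n:\ \vf_j(x)=0\},\qquad \bP_n=\int_\T\Psi_n(x)\,dx.$$
If $\sup_n\|\Psi_n\|_\infty/\bP_n<\infty$, then $T_\alpha$ is \emph{boundedly rationally ergodic} \cite{A} with \emph{return sequence} $\bP_n$. In particular
$$\sum_{j<n}m(A\cap T_\alpha^{-j}B)\sim m(A)m(B)\bP_n\quad\text{for measurable }A,B\subset\T\times\{0\}.$$

\subsection*{Results}
The substitution $x\mapsto-x$ exchanges $\alpha$ and $1-\alpha$, so we take $0<\alpha<\frac12$. Let
$$\beta=2\alpha=[0;a_1,a_2,\dots]$$
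be the regular continued fraction, with convergents $r_k=p_k/q_k$, starting from $r_0=0/1$. We say that $k\ge0$ is \emph{drifting} if $p_k$ is even, and set
$$\ell_k=\begin{cases}a_{k+1}&k\text{ drifting},\\ 1&\text{otherwise},\end{cases}\qquad
s_k^2=\sum_{i<k}\ell_i^2,\qquad
\sigma(n)^2=\sum_{i:\,q_i\le n}\min\Bigl(\ell_i,\frac n{q_i}\Bigr)^2 .$$
Note that $s_k\ge\sqrt k$. Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript indicates otherwise.

\begin{claim}{Theorem A.}
There is an absolute constant $C$ such that for every irrational $\alpha$ and every $n\ge1$,
$$\frac1C\,\frac n{\sigma(n)}\ \le\ \bP_n\ \le\ \|\Psi_n\|_\infty\ \le\ C\,\frac n{\sigma(n)}.$$
Thus every $T_\alpha$ is boundedly rationally ergodic.
\end{claim}

The exact asymptotics involve \emph{widths} $L_i\ge0$ with $\ell_i-1\le L_i\le\ell_i+2$, given by formula (3.2) below. Let $U_i$ be independent and uniform on $[-\frac12,\frac12]$, and let
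$$\gamma_k=\text{the density of }\sum_{i<k}L_iU_i,\qquad \tau_k^2=\frac1{12}\sum_{i<k}L_i^2 .$$
Define the zigzag $Z_k(y)=\operatorname{dist}(y,2a_{k+1}\Z)$ for drifting $k$, and $Z_k\equiv0$ otherwise. For large $n$, let $k=k(n)$ be the largest index with $k^{1/4}q_k\le n$, and put
$$\Lambda_n(\xi,y)=q_k\int_0^{n/q_k}\gamma_k\bigl(\xi+Z_k(y)-Z_k(y+t)\bigr)\,dt .$$
We regard $\Lambda_n$ as a random variable by taking $\xi$ and $y$ independent, $\xi$ with density $\gamma_k$ and $y$ uniform on $\R/2a_{k+1}\Z$. We regard $\Psi_n$ as a random variable on $(\T,\mathrm{Leb})$.

\begin{claim}{Theorem B.}
For every irrational $\alpha$, as $n\to\infty$:

\noindent{\rm(i)} $\|\Psi_n\|_\infty\le\sup\Lambda_n+o(\bP_n)$;

\noindent{\rm(ii)} $\Psi_n$ and $\Lambda_n$ can be coupled so that $E|\Psi_n-\Lambda_n|=o(\bP_n)$.

\noindent In particular, the return sequence satisfies
$$\bP_n\sim E\Lambda_n=q_k\int_0^{n/q_k}E\Bigl[(\gamma_k*\gamma_k)\bigl(Z_k(y+t)-Z_k(y)\bigr)\Bigr]\,dt .$$
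\end{claim}

\begin{claim}{Theorem C.}
For every irrational $\alpha$,
$$\limsup_{n\to\infty}\ \|\Psi_n\|_\infty/\bP_n\ \le\ 4 .$$
If $\sup_{k\ge1}\ell_k/s_k=\infty$, then this upper limit equals $4$ and the lower limit equals $1$. This is the case for almost every $\alpha$.
\end{claim}

\begin{claim}{Theorem D.}
The sequence $\Psi_n/\bP_n$ converges in distribution if and only if $\ell_k/s_k\to0$. In that case, with $\mathcal N$ standard normal,
$$\bP_n\sim\frac n{2\sqrt\pi\,\tau_{k(n)}},\qquad
\frac{\Psi_n}{\bP_n}\xrightarrow{\ \rm dist\ }\sqrt2\,e^{-\mathcal N^2/2},\qquad
\frac{\|\Psi_n\|_\infty}{\bP_n}\to\sqrt2 .$$
\end{claim}

Let {\tt BAD} denote the badly approximable numbers. Bounded rational ergodicity is due to Aaronson and Keane \cite{AK} for quadratic $\alpha$, and to Aaronson, Bromberg and Nakada \cite{ABN} for $\alpha\in{\tt BAD}$. In those cases $\sigma(n)\asymp_\alpha\sqrt{\log n}$. The paper \cite{ABN} also proves the inequality along a subsequence for certain other $\alpha$. It ends by asking whether such a subsequence exists for almost every $\alpha$, or at least for a set of positive measure. Theorem A answers this, with no exceptional $\alpha$ and no subsequence. Other rational step functions over quadratic rotations are treated in \cite{ABC}.

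The limit law in Theorem D was found for quadratic $\alpha$ by Avila, Dolgopyat, Duryev and Sarig \cite{ADDS}. For $\alpha\in{\tt BAD}$, Bromberg and Ulcigrai \cite{BU} proved a temporal central limit theorem for $\vf_j$. Dolgopyat and Sarig \cite{DS2} have recently analysed the associated ergodic integrals and proved a temporal local limit theorem, also for $\alpha\in{\tt BAD}$. We therefore claim no novelty for the Gaussian asymptotics in the badly approximable case.

\subsection*{Proof perspective}
From \cite{AK,ABN} we take the plan of cutting orbits into blocks and modelling the visit distribution of a block by a random walk. Inhomogeneous Markov chains play a similar part in \cite{BU,DS2}. The appearance of uniform laws at large partial quotients is familiar from \cite{DS1}.

Here we use only blocks whose visit distributions are \emph{symmetric}. Each of these distributions is then exactly a mixture of laws of sums of independent, centred, uniform variables. The mixture is governed by a two-state chain which forgets its past at a rate independent of $\alpha$. This replaces the compactness that bounded partial quotients provide. Theorem A uses only \S\S2--3, and the other theorems use the local limit theorem of \S4.

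\section*{\S2 Visit distributions of symmetric blocks}

\subsection*{Words and blocks}
Let $\psi=1_{[1-\beta,1)}$ on $\T$. Since $\vf(x)=(-1)^{\lfloor2x\rfloor}$, we have $\vf(x+\alpha)=(-1)^{\psi(2x)}\vf(x)$. So the walk $(\vf_j(x))_{j\in\Z}$ turns round at each $1$ of the \emph{itinerary} $(\psi(2x+j\beta))_{j\in\Z}$. Here $\vf_j$ is extended to $j<0$ by $\vf_{j+1}(x)-\vf_j(x)=\vf(x+j\alpha)$.

For a $0$--$1$ word $w=\psi_0\cdots\psi_{q-1}$ of length $|w|=q$, put
$$S_j(w)=\sum_{i=0}^{j-1}(-1)^{\psi_0+\dots+\psi_{i-1}},\qquad e(w)=S_q(w),\qquad
D_w(z)=\sum_{j=1}^qz^{S_j(w)-\frac{e(w)+1}2}.$$
Suppose that the itinerary reads $w$ at places $j_0,\dots,j_0+q-1$. We then call the time interval $(j_0,j_0+q]$ a \emph{block of type} $w$. Its \emph{sign} and \emph{centre} are
$$\epsilon=\vf(x+j_0\alpha),\qquad c=\vf_{j_0}(x)+\epsilon\,\frac{e(w)+1}2 .$$
We have $\vf_{j_0+j}(x)=\vf_{j_0}(x)+\epsilon S_j(w)$ for $1\le j\le q$. So if $D_w$ is \emph{symmetric}, meaning $D_w(z)=D_w(1/z)$, then for either sign
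\begin{equation}\tag{2.1}
\sum_{j_0<j\le j_0+q}z^{\vf_j(x)}=z^cD_w(z).
\end{equation}
The \emph{visit distribution} $g_w$ is the probability with generating function $D_w/|w|$. It is carried by the coset $\Z_w=\Z+\frac{e(w)+1}2$.

\subsection*{Towers}
A \emph{Farey pair} consists of fractions $p/q<\beta<p'/q'$ in $[0,1]$ with $p'q-pq'=1$. These pairs form a sequence starting at $(0/1,1/1)$. Each comes from its predecessor by replacing one member with the mediant $\frac pq\oplus\frac{p'}{q'}=\frac{p+p'}{q+q'}$.

Give $0/1$ the word $0$ and $1/1$ the word $1$. If the left and right members of a pair have words $u$ and $v$, give their mediant the word $uv$. The word of $p/q$ has length $q$ and contains $p$ ones. The next lemma is classical.

\begin{claim}{Tower Lemma 2.1.}
Let a Farey pair have words $u,v$, and put $\delta=q\beta-p$, $\delta'=p'-q'\beta$ and $J=[0,\delta+\delta')$. Under rotation by $\beta$, a point of $[0,\delta')$ first returns to $J$ after reading $u$, displaced by $\delta$. Any other point of $J$ first returns after reading $v$, displaced by $-\delta'$.
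\end{claim}

\begin{proof}
This is clear for the first pair. If $\delta<\delta'$, the next pair has words $u,uv$ and numbers $\delta,\delta'-\delta$. Inducing on $[0,\delta')$, the points of $[0,\delta'-\delta)$ return after $u$ and the others after $uv$. If $\delta>\delta'$, the next pair has words $uv,v$ and numbers $\delta-\delta',\delta'$. Inducing on $[0,\delta)$, the points of $[0,\delta')$ return after $uv$ and the others after $v$.
\end{proof}

Thus, for each $x$, a Farey pair partitions the time axis into blocks of types $u$ and $v$, and later pairs give coarser partitions. The two towers over $J$, together with the symmetry $x\mapsto x+\frac12$, give the following for Lebesgue distributed $x$.

\smallskip\noindent{\bf(T)} The block containing time $0$ has type $u$ with probability $q\delta'$ and type $v$ with probability $q'\delta$. Given its type, its sign and the position of $0$ in it are independent and uniformly distributed.

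\subsection*{Levels}
For $k\ge1$ we select a Farey pair with two odd numerators:
$$\Pi_k=\begin{cases}
\bigl\{r_{k-1},\ \frac{p_k-p_{k-1}}{q_k-q_{k-1}}\bigr\}&p_k\text{ even},\\[2pt]
\{r_k,\ r_{k-1}\}&p_k,\,p_{k-1}\text{ odd},\\[2pt]
\{r_k,\ r_k\oplus r_{k-1}\}&p_k\text{ odd},\ p_{k-1}\text{ even}.\end{cases}$$
Let $\W_k$ be its set of two words. Its blocks are the \emph{blocks of level} $k$. With $q_{-1}=0$,
\begin{equation}\tag{2.2}
q_{k-2}\le|w|\le2q_k\qquad(w\in\W_k).
\end{equation}
Let $u,v$ be the left and right words of level $k$, and let $a=a_{k+1}$. The next level is obtained as follows.

\smallskip\noindent$\bullet$ Suppose $k$ is drifting. Then $r_k$ is the mediant of $\Pi_k$, so $|uv|=q_k$. The pair $\Pi_{k+1}$ arises by adding $r_k$ to $r_{k-1}$, in the sense of mediants, $a$ and $a+1$ times. Its words are
$$u(uv)^a,\ u(uv)^{a+1}\qquad\text{or}\qquad(uv)^{a+1}v,\ (uv)^av .$$

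\noindent$\bullet$ Suppose $k$ is not drifting. Then both $\Pi_k$ and $\Pi_{k+1}$ consist of $r_k$ and a fraction $\frac{p_{k-1}+jp_k}{q_{k-1}+jq_k}$ with odd numerator. For $\Pi_k$ we have $j\in\{0,1\}$, and for $\Pi_{k+1}$ we have $j\in\{a-1,a\}$. The two values of $j$ differ by $2N$ for some integer $N\ge0$. So the new words are
$$u,\ u^{2N}v\qquad\text{or}\qquad uv^{2N},\ v.$$

\subsection*{Transitions}
Write $[m]=z^{-\frac{m-1}2}+z^{-\frac{m-3}2}+\dots+z^{\frac{m-1}2}$, a sum of $m$ terms, with $[0]=0$.

\begin{claim}{Transition Lemma 2.2.}
At each level $k\ge1$, the polynomials $D_u,D_v$ are symmetric and $e(u)=e(v)+1$. With the words suitably ordered, the vector $(D_w)_{w\in\W_{k+1}}$ is obtained from $(D_w)_{w\in\W_k}$ by applying the matrix
$$\begin{pmatrix}[a+1]&[a]\\ {[a+2]}&[a+1]\end{pmatrix}\ \text{ if $k$ is drifting},\qquad
\begin{pmatrix}[1]&0\\ N\,[2]&[1]\end{pmatrix}\ \text{ otherwise}.$$
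\end{claim}

\begin{proof}
Call $(u,v)$ \emph{good} if each word has an odd number of ones, $D_u$ and $D_v$ are symmetric, and $e(u)=e(v)+1$. The word $0^{m-1}1$ has $e=m$ and $D=[m]$. So the pair $(0^{a_1}1,\,0^{a_1-1}1)$ of level $1$ is good.

Let $(u,v)$ be good. Then $uv$ has an even number of ones and $e(uv)=e(u)-e(v)=1$. Hence
$$e((uv)^mv)=e(v)+m,\qquad e(u(uv)^m)=e(u)-m.$$
Read these two words from height $0$ with sign $+$. The centres of their successive $u$- and $v$-blocks, minus $e(u)/2$, are
\begin{equation}\tag{2.3}
\begin{aligned}
(uv)^mv:&\quad \tfrac12,\,0,\ \ \tfrac32,\,1,\ \dots,\ m-\tfrac12,\,m-1,\ \ m;\\
u(uv)^m:&\quad \tfrac12,\ \ -\tfrac12,\,0,\ \ -\tfrac32,\,-1,\ \dots,\ \tfrac12-m,\,1-m .
\end{aligned}
\end{equation}
The half-integers belong to the $u$-blocks and the integers to the $v$-blocks. On the same scale, the centres of the whole words are $m/2$ and $(1-m)/2$. By (2.1),
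\begin{equation}\tag{2.4}
D_{(uv)^mv}=[m+1]D_v+[m]D_u,\qquad D_{u(uv)^m}=[m+1]D_u+[m]D_v .
\end{equation}
So the pairs $(u(uv)^m,u(uv)^{m+1})$ and $((uv)^{m+1}v,(uv)^mv)$ are good for every $m\ge0$. A drifting step is the case $m=a$. A non-drifting step is the case $m=0$, repeated $N$ times.
\end{proof}

\subsection*{Motion of the centres}
Let $c_k(j)$ be the centre of the level $k$ block containing time $j$.

Suppose $k$ is drifting. By (2.3), the centres either rise or fall along each block of level $k+1$, by one unit per $q_k$ steps. Rising and falling blocks alternate, because the signs alternate and both words of $\W_{k+1}$ have the same one of the two forms in (2.3). Let $\Theta:\R\to\R/2a_{k+1}\Z$ map each rising block onto $(0,a_{k+1}]$ and each falling block onto $(a_{k+1},2a_{k+1}]$, affinely and increasingly. A \emph{phase} of $x$ is a value $\Theta(t)$ with $t$ in the level $k$ block containing $0$.

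If $k$ is not drifting, every $y$ counts as a phase.

\begin{claim}{Centre Lemma 2.3.}
For $k\ge1$, $j\ge0$ and any phase $y$ of $x$,
$$c_k(j)-c_k(0)=Z_k(y+j/q_k)-Z_k(y)+O(1+j/q_{k+1}).$$
\end{claim}

\begin{proof}
Consider consecutive blocks of level $k$, with types $w,w'$, signs $\epsilon,-\epsilon$ and centres $c,c'$. From the definition of the centre,
$$(c'+\epsilon/2)-(c-\epsilon/2)=\epsilon\,(e(w)-e(w'))/2 .$$
So the quantity ``centre minus half the sign'' changes only when the type changes, and then by $\pm\frac12$.

Suppose $k$ is not drifting. Each level $k$ block whose type is not the word of $r_k$ lies in its own block of length $q_{k+1}$ for the Farey pair $\{r_k,r_{k+1}\}$. So $[0,j]$ sees $O(1+j/q_{k+1})$ changes of type, as required.

Suppose $k$ is drifting. A block of level $k+1$ has length $q_{k+1}$ or $q_{k+1}+q_k$, which is $q_k(a_{k+1}+O(1))$. By (2.3), both $c_k(t)-Z_k(\Theta(t))$ and a lift of $\Theta(t)-t/q_k$ vary by $O(1)$ on such a block. They also change by $O(1)$ in passing to the next block. The interval $[0,j]$ meets at most $2+j/q_{k+1}$ of these blocks. Finally, $y=\Theta(0)+O(1)$ and $Z_k$ is $1$-Lipschitz.
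\end{proof}

\section*{\S3 Extracting a symmetric random walk}

\subsection*{The chain and the widths}
Add a level $0$ with a single formal word, of length $1$ and with $D=1$. The words of level $1$ have $D_w=[\,|w|\,]$. So by Lemma 2.2, for all $i\ge0$ and $w\in\W_{i+1}$,
\begin{equation}\tag{3.1}
D_w=\sum_{w'\in\W_i}N_i(w,w')\,[m_i(w,w')]\,D_{w'},\qquad \ell_i\le m_i(w,w')\le\ell_i+2,
\end{equation}
with integers $N_i\ge0$. Putting $z=1$ shows that
$$P_i(w,w')=N_i(w,w')\,m_i(w,w')\,|w'|/|w|$$
is a stochastic matrix. Its entry is the proportion of $w$ occupied by blocks of type $w'$. Let $\pi_i$ be the probability on $\W_i$ given by (T). Then $\pi_i=\pi_{i+1}P_i$. The widths are defined by
\begin{equation}\tag{3.2}
L_i^2=\sum_{w\in\W_{i+1}}\ \sum_{w'\in\W_i}\pi_{i+1}(w)P_i(w,w')\bigl(m_i(w,w')^2-1\bigr).
\end{equation}
Thus $\ell_i^2-1\le L_i^2\le(\ell_i+2)^2$.

Fix $w\in\W_k$. Run the Markov chain $\bw_k=w,\bw_{k-1},\dots,\bw_0$ with transition matrices $P_{k-1},\dots,P_0$, and put $M_i=m_i(\bw_{i+1},\bw_i)$. Given the chain, let $Y_0,\dots,Y_{k-1}$ be independent, with $Y_i$ uniform on the $M_i$ points $-\frac{M_i-1}2,\dots,\frac{M_i-1}2$. Dividing (3.1) by $|w|$ and iterating gives the following.

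\begin{claim}{Construction Lemma 3.1.}
The law of $Y_0+\dots+Y_{k-1}$ is $g_w$.
\end{claim}

\subsection*{Variance}
Given the chain, $Y_i$ has variance $(M_i^2-1)/12$. Put $\Delta_i=M_i^2-1-L_i^2$, so that $|\Delta_i|\ll\ell_i$. For $F\subset\{0,\dots,k-1\}$ write
$$s_F^2=\sum_{i\in F}\ell_i^2,\qquad L_F^2=\sum_{i\in F}L_i^2 .$$

\begin{claim}{Variance Lemma 3.2.}
{\rm(i)} For every $F$ and every $w\in\W_k$, we have $E\bigl(\sum_{i\in F}\Delta_i\bigr)^2\ll s_F^2$.

\noindent{\rm(ii)} If $F\ne\emptyset$ omits at most one element of $\{0,\dots,k-1\}$, then $1+L_F\asymp s_F$.
\end{claim}

\begin{proof}
(i) Let $i<j$. The function $f(w')=E(\Delta_i\mid\bw_{i+1}=w')$ is $O(\ell_i)$ and has $\pi_{i+1}$-mean zero. Hence $E(\Delta_i\mid\bw_j)=P_{j-1}\cdots P_{i+1}f$ has $\pi_j$-mean zero.

A $2\times2$ stochastic matrix multiplies the oscillation of a function by the modulus of its determinant. The matrices of Lemma 2.2 have determinant $1$ at $z=1$. So by (2.2) and $q_{i+2}\ge2q_i$,
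$$|\det(P_{j-1}\cdots P_{i+1})|=\frac{\prod_{w'\in\W_{i+1}}|w'|}{\prod_{w'\in\W_j}|w'|}\le\min\Bigl(1,\frac{4q_{i+1}^2}{q_{j-2}^2}\Bigr)\ll2^{i-j}.$$
Therefore $|E(\Delta_i\mid\bw_j)|\ll2^{i-j}\ell_i$. The Markov property now gives
$$|E\Delta_i\Delta_j|\ll2^{i-j}\ell_i\ell_j\le2^{i-j}(\ell_i^2+\ell_j^2),$$
and summing proves (i).

(ii) Each row in (3.1) has at most one nonzero term with $m_i=1$, and that term has $N_i=1$. So from a given $\bw_{i+6}$ there is at most one path with $M_i=\dots=M_{i+5}=1$. Its probability is
$$|\bw_i|/|\bw_{i+6}|\le2q_i/q_{i+4}\le2/5 .$$
Starting the chain from $\pi_{i+6}$, we obtain $L_i^2+\dots+L_{i+5}^2\ge3\cdot\frac35>1$. It follows that $L_F^2\ge k/6-2$. Hence $s_F^2\le L_F^2+k\ll1+L_F^2$. Conversely, $L_i\le3\ell_i$.
\end{proof}

\subsection*{Concentration}
We use three standard facts about log-concavity.

\noindent$\bullet$ It is preserved by convolution, both for sequences and for densities.

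\noindent$\bullet$ A log-concave law on a coset of $\Z$ with variance $V$ has all its atoms $\ll(1+V)^{-1/2}$ \cite[Theorem 1.1]{BMM}.

\noindent$\bullet$ A symmetric log-concave density with variance $V$ is everywhere $\ll V^{-1/2}$ \cite{H}.

\smallskip
Let $g_F$ be the conditional law of $\sum_{i\in F}Y_i$ given the chain. It is symmetric and log-concave, with variance $\frac1{12}(L_F^2+\sum_{i\in F}\Delta_i)$. Lemma 3.2(i) and Chebyshev's inequality show that, if $L_F\gg s_F$, then
\begin{equation}\tag{3.3}
\|g_F\|_\infty\ll s_F^{-1}\quad\text{outside an event of probability }O(s_F^{-2}).
\end{equation}

\begin{claim}{Concentration Lemma 3.3.}
For $k\ge1$ and $w\in\W_k$, the value $g_w(\nu)$ is a nonincreasing function of $|\nu|$ on $\Z_w$, and
$$\|g_w\|_\infty\ll s_k^{-1},\qquad\sum_\nu\nu^2g_w(\nu)\ll s_k^2 .$$
\end{claim}

\begin{proof}
We have $g_w=Eg_F$ with $F=\{0,\dots,k-1\}$. This gives the monotonicity. It also gives the second bound, since $M_i\le3\ell_i$. For the first bound we may assume that $s_k$ is large, since $g_w\le1$. Then $L_F\asymp s_k$ by Lemma 3.2(ii), and (3.3) applies.
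\end{proof}

\section*{\S4 The local limit theorem}

For a law $g$ on a coset of $\Z$, let $\bar g$ be the density equal to $g(\nu)$ on $[\nu-\frac12,\nu+\frac12)$. Let $\rho$ denote the supremum distance between distribution functions. The superlevel sets of a unimodal function $f\ge0$ are intervals, so for probabilities $\mu,\mu'$,
\begin{equation}\tag{4.1}
\Bigl|\int f\,d\mu-\int f\,d\mu'\Bigr|\le2\|f\|_\infty\,\rho(\mu,\mu').
\end{equation}

\begin{claim}{Theorem 4.1 ({\tt LLT}).}
For $k$ larger than an absolute constant, $w\in\W_k$, $\nu\in\Z_w$ and $t\in\R$,
$$|g_w(\nu)-\gamma_k(t)|\ll\frac1{s_k}\bigl(k^{-1/20}+k^{-1/2}|\nu-t|\bigr).$$
\end{claim}

\begin{proof}
Let $\gamma_F$ be the density of $\sum_{i\in F}L_iU_i$. It is symmetric and log-concave.

\smallskip\noindent\emph{Step 1: splitting the levels.} We partition $\{0,\dots,k-1\}$ into sets $G$ and $H$.

\noindent{\it Case 1.} Some $L_i^2$ is at least a third of $\sum_{j<k}L_j^2$. Take $G=\{i\}$.

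\noindent{\it Case 2.} Otherwise, take for $G$ the shortest initial segment carrying at least a third of that sum. Then $H$ also carries at least a third.

By Lemma 3.2(ii), in both cases
$$L_G\asymp s_G\asymp s_k,\qquad L_H\asymp s_H\gg\sqrt k,$$
and in Case 2 also $s_H\asymp s_k$. Hence $\|\gamma_G\|_\infty\ll1/s_k$ and $\|\gamma_H\|_\infty\ll1/s_H$. Apply (4.1) with $f$ a translate of $\gamma_G$ and with $\mu,\mu'$ translates of $\gamma_H$. This gives
\begin{equation}\tag{4.2}
|\gamma_k(t)-\gamma_k(t')|\ll\frac{|t-t'|}{s_ks_H}.
\end{equation}
So it remains to treat $t=\nu$.

\smallskip\noindent\emph{Step 2: distribution functions.} We claim that if $L_F\asymp s_F=:s$, then
\begin{equation}\tag{4.3}
E\rho(g_F,\gamma_F)\ll s^{-1/10}.
\end{equation}
We compare the characteristic functions factor by factor. All the factors have modulus at most $1$.

The symmetric variables $Y_i$ and $L_iU_i$ are bounded by $O(\ell_i)$, and can be coupled within distance $O(1)$. So their characteristic functions at $\theta$ differ by $O(\theta^2\ell_i)$. The indices with $\ell_i>\sqrt s$ therefore contribute $O(\theta^2s^{3/2})$ in total.

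For the other indices, replace each factor by that of a centred normal variable with the same variance. Each replacement costs $O(\theta^4\ell_i^4)$, for a total of $O(\theta^4s^3)$. The two resulting Gaussian products differ by at most $\theta^2|\sum\Delta_i|$, the sum being over these indices. By Lemma 3.2(i), this has expectation $O(\theta^2s)$. Altogether,
$$E|\widehat g_F(t/s)-\widehat\gamma_F(t/s)|\ll(t^2+t^4)s^{-1/2}.$$
Esseen's inequality \cite[XVI.3]{F} states that for $R>0$,
$$\rho(g_F,\gamma_F)\ll\int_{-R}^R|\widehat g_F(t/s)-\widehat\gamma_F(t/s)|\,\frac{dt}{|t|}+\frac{s\|\gamma_F\|_\infty}R .$$
Taking $R=s^{1/10}$ proves (4.3).

\smallskip\noindent\emph{Step 3: point probabilities.} We have $g_w(\nu)=E(\bar g_G*g_H)(\nu)$ and $\gamma_k=\gamma_G*\gamma_H$. Passing through $\bar g_G*\gamma_H$ and using (4.1) twice,
$$|g_w(\nu)-\gamma_k(\nu)|\le2E\bigl[\|g_G\|_\infty\,\rho(g_H,\gamma_H)\bigr]+2\|\gamma_H\|_\infty\,E\rho(\bar g_G,\gamma_G).$$

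In Case 1, $\bar g_G$ and $\gamma_G$ are centred uniform densities on intervals of lengths $\ell_i+O(1)\asymp s_k$. So $\|g_G\|_\infty\ll1/s_k$ and $\rho(\bar g_G,\gamma_G)\ll1/s_k$ surely. By (4.3) for $H$, the right side is $O(s_k^{-1}s_H^{-1/10})$.

In Case 2, use (3.3) for $G$, (4.3) for both $G$ and $H$, and the bound $\rho(\bar g_G,\gamma_G)\le\rho(g_G,\gamma_G)+\|\gamma_G\|_\infty$. The right side is then $O(s_k^{-11/10})$.

Both bounds are $O(k^{-1/20}/s_k)$.
\end{proof}

\begin{claim}{Corollary 4.2.}
Fix $C_0\ge1$ and let
$$\omega_k(t)=\max\bigl\{|g_w(\nu)-\gamma_k(t)|:\ w\in\W_k,\ \nu\in\Z_w,\ |\nu-t|\le C_0k^{1/4}\bigr\}.$$
Then $s_k\|\omega_k\|_\infty+\|\omega_k\|_1\to0$. In particular $\max_{w\in\W_k}\|\bar g_w-\gamma_k\|_1\to0$.
\end{claim}

\begin{proof}
Theorem 4.1 gives $s_k\|\omega_k\|_\infty\to0$. So for fixed $R\ge1$, the integral of $\omega_k$ over $|t|\le Rs_k$ tends to $0$. For $|t|>Rs_k$ and large $k$, each $\nu$ in the maximum has $|\nu|>|t|/2$. By Lemma 3.3, $\omega_k(t)\le\gamma_k(t)+\sum_w\bar g_w(t/2)$ there. By Chebyshev's inequality, this has integral $O(R^{-2})$ over $|t|>Rs_k$.
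\end{proof}

\section*{\S5 Proof of the main results}

\subsection*{Proof of Theorem A}
In this proof only, $k$ is defined by $q_k\le n<q_{k+1}$. For $i<k$ we have $n/q_i\ge a_{i+1}\ge\ell_i$, so
$$\sigma(n)^2=s_k^2+\min(\ell_k,n/q_k)^2 .$$
If $k=0$, then $\sigma(n)=n<a_1$. The times $[0,n)$ meet at most two blocks of level $1$, and the walk is monotone on each. So $1\le\Psi_n\le2$ and we are done.

Assume $k\ge1$ and fix $x$. By (2.2), the level $k$ blocks meeting $[0,n)$ have total length at most $5n$.

\smallskip\noindent\emph{Upper bound.} By (2.1), a block of type $w$ contains at most $|w|\,\|g_w\|_\infty$ zeros of the walk. So Lemma 3.3 gives $\Psi_n(x)\ll n/s_k$. This suffices unless $k$ is drifting.

If $k$ is drifting, then $[0,n)$ meets at most two blocks of level $k+1$. The coefficients of the polynomials (2.4) are at most $|u|+|v|=q_k$. So we also have $\Psi_n(x)\le2q_k$. The two bounds together give $\Psi_n(x)\ll n/\sigma(n)$.

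\smallskip\noindent\emph{Lower bound.} We count coincidences, as in \cite{AK}. By Lemma 2.3, $|c_k(j)-c_k(0)|\ll\sigma(n)$ for $0\le j<n$. With Lemma 3.3, this gives
$$\sum_{0\le j<n}(\vf_j(x)-c_k(0))^2\ll n\,\sigma(n)^2 .$$
So for at least half of these $j$, the value $\vf_j(x)$ lies in a set of $O(\sigma(n))$ integers. By the Cauchy--Schwarz inequality and the identity $\vf_j(x)-\vf_i(x)=\vf_{j-i}(x+i\alpha)$,
$$\frac{n^2}{\sigma(n)}\ll\#\{(i,j)\in[0,n)^2:\ \vf_i(x)=\vf_j(x)\}\le2\sum_{i=0}^{n-1}\Psi_n(x+i\alpha).$$
Integrating in $x$ gives $\bP_n\gg n/\sigma(n)$.\qed

\subsection*{Proof of Theorem B}
From now on $k=k(n)$, $a=a_{k+1}$, $b=n/q_k$ and $Z=Z_k$. By the choice of $k$,
$$k\to\infty,\qquad b\ge k^{1/4},\qquad n/q_{k+1}<(k+1)^{1/4}.$$
The terms with $i>k$ contribute $O(\sqrt k)$ to $\sigma(n)^2$. Hence
\begin{equation}\tag{5.1}
\sigma(n)\asymp\max\bigl(s_k,\min(\ell_k,b)\bigr).
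\end{equation}
For $f\ge0$ and all $\xi,y$ we have
\begin{equation}\tag{5.2}
q_k\int_0^bf\bigl(\xi+Z(y)-Z(y+t)\bigr)\,dt\ll\frac n{\sigma(n)}\bigl(s_k\|f\|_\infty+\|f\|_1\bigr).
\end{equation}
Indeed, the left side is at most $n\|f\|_\infty$. If $k$ is drifting, it is also at most $q_k(2+b/a)\|f\|_1$, since $Z$ has slope $\pm1$ on intervals of length $a$. Now use (5.1). In particular, $\sup\Lambda_n\ll n/\sigma(n)$.

Let $w(j)$ be the type of the level $k$ block containing $j$. By (2.1), the number of zeros in a block is the sum of $g_{w(j)}(-c_k(j))$ over its times $j$. At most two blocks are cut by the ends of $[0,n)$. So by Lemma 3.3,
$$\Psi_n(x)=\sum_{j=0}^{n-1}g_{w(j)}(-c_k(j))+O(q_k/s_k).$$
By (5.1), the error is $\ll(b^{-1}+s_k^{-1})\,n/\sigma(n)=o(n/\sigma(n))$.

Let $y$ be a phase of $x$, and let $|\xi+c_k(0)|\le1$. For $0\le t<b$ and $j=\lfloor q_kt\rfloor$, Lemma 2.3 gives
$$\bigl|-c_k(j)-\bigl(\xi+Z(y)-Z(y+t)\bigr)\bigr|\le C_0k^{1/4}$$
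with $C_0$ absolute. Apply (5.2) to $f=\omega_k$ and use Corollary 4.2. We find that, uniformly in $x$ and in such $\xi,y$,
\begin{equation}\tag{5.3}
\Psi_n(x)=\Lambda_n(\xi,y)+o(n/\sigma(n)).
\end{equation}
By Theorem A, this proves (i).

For (ii), let $x$ be Lebesgue distributed. Let $\mathcal D$ record the type and sign of the level $k+1$ block containing $0$, and which of its level $k$ blocks contains $0$. By (T) and (2.1), given $\mathcal D$, the variable $-c_k(0)=\vf_0(x)-c_k(0)$ has law $g_{w(0)}$. Adding an independent uniform variable on $[-\frac12,\frac12]$ gives it the conditional density $\bar g_{w(0)}$.

By Corollary 4.2 and maximal coupling, an extension of the probability space carries a variable $\xi$ with density $\gamma_k$, independent of $\mathcal D$, such that
$$P(|\xi+c_k(0)|>1)\to0 .$$

If $k$ is drifting, use fresh randomness to choose $t$ uniformly in the level $k$ block containing $0$, and put $y=\Theta(t)$. This is a phase of $x$. It depends only on $\mathcal D$ and the fresh randomness, so it is independent of $\xi$. By (T), $t$ is uniform in its level $k+1$ block, and that block rises with probability $\frac12$. So $y$ is uniform on $\R/2a\Z$. If $k$ is not drifting, take any independent uniform $y$.

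Now (5.3) holds with probability tending to $1$, and both $\Psi_n$ and $\Lambda_n$ are always $O(n/\sigma(n))$. This proves (ii). The formula for $E\Lambda_n$ follows by integrating in $\xi$.\qed

\section*{\S6 The best constant and the limit law}

Let $\xi,\xi'$ be independent with density $\gamma_k$. Put $h=\gamma_k*\gamma_k$ and
$$\Phi(r)=P(|\xi|\le r),\qquad\Phi_2(r)=P(|\xi-\xi'|\le r)=2\int_0^rh .$$
Both $\gamma_k$ and $h$ are symmetric and unimodal.

Proschan \cite{P} proved that if $\xi,\xi'$ are independent with the same symmetric log-concave density, then $P(|\xi+\xi'|\le2r)\ge P(|\xi|\le r)$ for all $r\ge0$. Thus
\begin{equation}\tag{6.1}
\Phi(r)\le\Phi_2(2r).
\end{equation}

\subsection*{Proof of Theorem C}
\emph{The upper bound.} By Theorem B, it suffices to show that $\sup\Lambda_n\le4E\Lambda_n$.

If $k$ is not drifting, then $\sup\Lambda_n/E\Lambda_n=\gamma_k(0)/h(0)$. Letting $r\to0$ in (6.1) shows that this is at most $2$.

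If $k$ is drifting, put $b'=\min(a,b)$ and $K=\max(1,\lfloor b/a\rfloor)$. Since $|Z(y+t)-Z(y)|\le Z(t)$,
$$E\Lambda_n\ge q_k\int_0^bh(Z(t))\,dt\ge\tfrac12Kq_k\Phi_2(b').$$
Now cut $[0,b]$ into $\lceil b/2a\rceil\le K$ intervals of length at most $2a$. On each of them, $Z(y+\cdot)$ covers an interval of length at most $b'$, and takes almost every value at most twice. Hence by (6.1),
$$\sup\Lambda_n\le2Kq_k\Phi(b'/2)\le2Kq_k\Phi_2(b')\le4E\Lambda_n .$$

\smallskip\noindent\emph{Sharpness.} Let $k\to\infty$ along a sequence with $\ell_k/s_k\to\infty$. These $k$ are eventually drifting. Fix $0<\eta<\frac12$ and take $n=\lfloor\eta aq_k\rfloor$. For large $k$ we have $k(n)=k$ and $n/\sigma(n)\asymp q_k$. Also $b/s_k\to\infty$, and $\Lambda_n\le2q_k$ everywhere.

With probability at least $1-\eta$, the zigzag does not turn in $[y,y+b]$. For such $y$, the value $\Lambda_n/q_k$ is $\int_{\xi-b}^\xi\gamma_k$ or $\int_\xi^{\xi+b}\gamma_k$, whose mean in $\xi$ is at most $\frac12$. Therefore $E\Lambda_n\le(\frac12+2\eta)q_k$.

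On the other hand, suppose $a-b/2<y<a-b/4$. The argument of $\gamma_k$ then crosses $[\xi-b/4,\xi]$ twice. So
$$\Lambda_n\ge2q_k\bigl(\Gamma(\xi)-\Gamma(\xi-b/4)\bigr),$$
where $\Gamma$ is the distribution function of $\xi$. Here $\Gamma(\xi)$ is uniform on $[0,1]$, and $\Gamma(\xi-b/4)\to0$ in probability. So $\Lambda_n\ge2(1-2\eta)q_k$ with probability at least $\eta^2/8-o(1)$. By Theorem B(ii),
$$\limsup_n\frac{\|\Psi_n\|_\infty}{\bP_n}\ge\frac{2(1-2\eta)}{\frac12+2\eta}.$$
The right side tends to $4$ as $\eta\to0$.

For the lower limit, take $n=2aq_k$ along the same $k$. Again $k(n)=k$, and
$$\Lambda_n=2q_k\int_{\xi+Z(y)-a}^{\xi+Z(y)}\gamma_k\le2q_k .$$
Since $a/s_k\to\infty$, we have $\Lambda_n/2q_k\to1$ in probability. By Theorem B, $\|\Psi_n\|_\infty/\bP_n\to1$ along these $n$.

\smallskip\noindent\emph{Almost every $\alpha$.} Let $\beta$ be Lebesgue distributed, and let $\mathcal F_k$ be generated by $a_1,\dots,a_k$. Then $p_k$ and $s_k$ are $\mathcal F_k$-measurable, and $P(a_{k+1}=j\mid\mathcal F_k)\asymp j^{-2}$ \cite{Kh}. Fix $R\ge1$ and put
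$$E_k=\{\ell_k>Rs_k\}\cup\{\ell_{k+1}>Rs_{k+1}\}\in\mathcal F_{k+2}.$$
If $p_k$ is odd, then $s_{k+1}\le2s_k$, and one of the values $a_{k+1}=1,2$ makes $p_{k+1}$ even. So for either parity of $p_k$ we have $P(E_k\mid\mathcal F_k)\gg1/(Rs_k)$. By L\'evy's conditional Borel--Cantelli lemma \cite[12.15]{W}, infinitely many $E_{2k}$ occur almost surely on the event $\sum_k1/s_{2k}=\infty$.

Off that event $s_k/k\to\infty$, because $s_k$ increases. But for $\lambda\ge1$,
$$P(s_k>\lambda k)\le(\lambda k)^{-2}\sum_{i=1}^kE\min(a_i,\lambda k)^2\ll1/\lambda .$$
So $s_k/k\to\infty$ has probability zero. As $R$ was arbitrary, $\sup_k\ell_k/s_k=\infty$ almost surely.\qed

\subsection*{Proof of Theorem D}
\emph{Sufficiency.} If $\ell_k/s_k\to0$, then $\max_{i\le k}\ell_i=o(s_k)$. Also $\tau_k\asymp s_k$ for large $k$, by Lemma 3.2(ii). By Lindeberg's theorem, the densities $\tau_k\gamma_k(\tau_k\,\cdot)$ converge weakly to the standard normal density.

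For large $k$ we are in Case 2 of the proof of Theorem 4.1. So these densities are uniformly Lipschitz by (4.2), and their convergence is uniform. Since $0\le Z_k\le\ell_k=o(\tau_k)$, we get, uniformly in $\xi$ and $y$,
$$\Lambda_n(\xi,y)=\frac n{\sqrt{2\pi}\,\tau_k}\bigl(e^{-\xi^2/2\tau_k^2}+o(1)\bigr).$$
Moreover $\xi/\tau_k\to\mathcal N$ in distribution, and $Ee^{-\mathcal N^2/2}=1/\sqrt2$. All three assertions now follow from Theorem B.

\smallskip\noindent\emph{Necessity.} Suppose that $\Psi_n/\bP_n$ converges in distribution, but that $\ell_k\ge\varepsilon s_k$ along a sequence of $k$, for some $\varepsilon>0$. These $k$ are eventually drifting. Put $d=\lfloor a/4\rfloor$ and
$$n_1=2aq_k,\qquad n_2=dq_k,\qquad n_3=n_1+n_2 .$$
For large $k$ we have $k(n_i)=k$, and $E\Lambda_{n_i}\asymp_\varepsilon q_k$ by (5.1) and Theorems A and B.

Since $Z$ has period $2a$, we have $\Lambda_{n_3}=\Lambda_{n_1}+\Lambda_{n_2}$. So the uniformly bounded variables $X_i=\Lambda_{n_i}/E\Lambda_{n_i}$ satisfy $X_3=\lambda X_1+(1-\lambda)X_2$, with $\lambda$ bounded away from $0$ and $1$. By Theorem B(ii) and the assumed convergence, the three second moments have a common limit. Hence
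$$\lambda(1-\lambda)E(X_1-X_2)^2=\lambda EX_1^2+(1-\lambda)EX_2^2-EX_3^2\to0 .$$
Now $X_1$ is an integral over a full period, so it is even in $y$. It follows that
\begin{equation}\tag{6.2}
E\,|\Lambda_{n_2}(\xi,y)-\Lambda_{n_2}(\xi,-y)|=o(q_k).
\end{equation}

For $a/4\le y\le3a/4$, an event of probability $\frac14$, the difference in (6.2) equals
$$q_k\Bigl(\int_{\xi-d}^\xi\gamma_k-\int_\xi^{\xi+d}\gamma_k\Bigr).$$
Multiply the bracket by $1_{[\xi>0]}$ and take the mean in $\xi$. Exchanging $\xi$ and $\xi'$ in the second term, we obtain
\begin{align*}
&P(\xi>0,\ 0<\xi-\xi'<d)-P(\xi'>0,\ 0<\xi-\xi'<d)\\
&\qquad=P(\xi'<0<\xi<\xi'+d)\ \ge\ \tfrac14\Phi(d/2)^2 .
\end{align*}
The function $\Phi$ is concave, $\Phi(2\tau_k)\ge\frac34$ by Chebyshev's inequality, and $d\gg\varepsilon\tau_k$. So $\Phi(d/2)\gg_\varepsilon1$, which contradicts (6.2).\qed

\subsection*{Concluding Remarks}

\noindent{\bf1.} The parity of $p_k$ decides the effect of a large partial quotient. If $p_k$ is odd, then $\bP_n\asymp n/s_{k+1}$ throughout $q_k\le n<q_{k+1}$, so the return sequence grows linearly there. If $p_k$ is even and $k\ge1$, it stalls at $\bP_n\asymp q_k$ throughout $s_kq_k\le n<q_{k+1}$. In particular, the condition of Theorem D holds for some Liouville numbers, while by Theorem C it fails almost everywhere.

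\smallskip\noindent{\bf2.} The words of \S2 are Christoffel words. Polynomials attached to them in a similar way occur as Alexander polynomials of two-bridge knots, whose coefficients Banfield \cite{B} showed to be log-concave in absolute value. We have needed only the elementary log-concavity of the conditional laws $g_F$.

\smallskip\noindent{\bf3.} We do not know whether $\|\Psi_n\|_\infty\le4\bP_n$ holds for every $n$. The symmetry in Lemma 2.2 is special to the half circle, and our proof does not cover the other step functions of \cite{ABC}.

\end{document}
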